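\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RM}{RM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\numberwithin{equation}{section}

\begin{document}

\title{The largest permutation groups of given minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of the symmetric group $S_n$ is a code for the Hamming metric, and its minimum distance is its minimal degree. Kempe, Pyber and Shalev proved that a subgroup of minimal degree $d$ has order at most $n^{10n/d}$ if $d\leq\log_2n$, and at most $2^{10n}$ otherwise. These bounds are best possible only up to a constant factor in the exponent. We determine the exponent asymptotically for every $d=o(n)$. The largest order of a subgroup of $S_n$ with minimal degree at least $d$ is
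\[\max\{\,n^{n/\lceil d/3\rceil},\ 3^{n/3}\,\}^{1+o(1)}.\]
The first term is attained by alternating groups acting diagonally, the second by ternary linear codes, and the change occurs at $d\sim 9\log_3n$. Beyond this point we also characterise the groups that attain the bound: each contains a ternary linear code as a subgroup of index $\exp(o(n))$. The proofs do not use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{support} $\supp(g)$ of a permutation $g$ is the set of points that it moves. The \emph{minimal degree} of a group $G\leq S_n$ is the least value of $|\supp(g)|$ with $1\neq g\in G$, and is taken to be infinite if $G=1$. Two permutations $g$ and $h$ disagree at exactly $|\supp(gh^{-1})|$ points. So if $G$ is regarded as a code of length $n$, then its minimal degree is its minimum distance. For $2\leq d\leq n$ we define
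\[f(n,d)=\max\{\,|G|\,:\,\text{$G\leq S_n$ has minimal degree at least $d$}\,\}.\]
In this paper we find the asymptotic value of $\log f(n,d)$ for all sublinear $d$. Logarithms are natural unless a base is shown.

\begin{theorem}\label{main}
For $2\leq d\leq n$ let
\[F(n,d)=n\cdot\max\left\{\frac{\log n}{\lceil d/3\rceil},\ \frac{\log 3}{3}\right\}.\]
There is an absolute constant $c$ such that $\log f(n,d)\leq\big(1+c(\log n)^{-1/10}\big)F(n,d)$. Moreover, if $n\to\infty$ and $d=o(n)$, then
\[\log f(n,d)=(1+o(1))F(n,d).\]
\end{theorem}

The two terms in $F(n,d)$ agree when $d$ is about $9\log_3n$. For larger $d$ we can say which groups attain the bound. Call a permutation group \emph{ternary} if it is contained in a group generated by pairwise disjoint $3$-cycles. Such a group is the same thing as a linear code over $\F_3$ (see Example \ref{ternex}).

\begin{theorem}\label{stab}
Fix $\varepsilon>0$. Let $G$ range over a sequence of permutation groups with degree $n\to\infty$, minimal degree at least $(9+\varepsilon)\log_3n$, and order at least $3^{n/3-o(n)}$. Then $G$ has a ternary subgroup of index $\exp(o(n))$.
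\end{theorem}

The first term in $F(n,d)$ is due entirely to large alternating composition factors. Without them, the second term takes over as soon as $d$ tends to infinity, however slowly.

\begin{theorem}\label{soluble}
There is an absolute constant $c$ with the following property. Let $G\leq S_n$ have minimal degree at least $d\geq 2$, and have no composition factor $A_e$ with $e>16$. (For example, $G$ may be soluble.) Then
\[|G|\leq 3^{n/3}\exp(cnd^{-1/10}).\]
If $|G|$ is coprime to $3$, then $3^{n/3}$ may be replaced by $2^{n/2}$.
\end{theorem}

Section \ref{secprelim} fixes notation and quotes the results that we need, and Section \ref{secex} describes the groups that give the lower bound. The upper bound is proved in three stages. In Section \ref{secshort} we treat groups with short orbits and large minimal degree. We show that such a group has a nilpotent subgroup of small index (Proposition \ref{nilp}), and that this subgroup has order at most $3^{n/3}$ (Proposition \ref{nilbound}). In Section \ref{secalt} we pass from an arbitrary group to a normal subgroup with short orbits. Most of the index comes from alternating groups that permute disjoint sets of size at least $d/3$. In Section \ref{secpunct} we show that nearly $d/3$ points may be deleted from each of these sets before Section \ref{secshort} is applied. This is why $F(n,d)$ is the maximum of its two terms rather than their sum. The three theorems are proved in Section \ref{secproofs}. We finish with an example which shows that the nilpotent subgroup cannot always be taken to be abelian. The rest of this section places the results among earlier work.

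\subsection{Earlier bounds}
The study of minimal degree goes back to Jordan, and most of it concerns primitive groups. Babai \cite{babai1}, for instance, proved that a primitive group of degree $n$ which is not $2$-transitive has minimal degree at least $(\sqrt n-1)/2$. Liebeck \cite{liebeck} bounded the order of a transitive group of large minimal degree. Kempe, Pyber and Shalev \cite{kps} asked how large an arbitrary group of degree $n$ and minimal degree $d$ can be. They proved \cite[Thm.~A]{kps} that
\[|G|\leq n^{10n/d}\ \text{ if $d\leq\log_2n$},\qquad |G|\leq 2^{10n}\ \text{ if $d\geq\log_2n$},\]
and applied this to the hidden subgroup problem in quantum computing. They also gave two families of examples. Diagonal actions of symmetric groups have order $n^{(2-o(1))n/d}$ in the first range, and binary linear codes give order $2^{n/2-o(n)}$ when $d=o(n)$. This left the constant in the first exponent between $2$ and $10$, and that in the second between $1/2$ and $10$. We know of no later improvement of either upper bound. By Theorem \ref{main}, the correct constants are $d/\lceil d/3\rceil$ and $\frac13\log_23=0.528\ldots$, and the two ranges meet at $9\log_3n$.

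The number $3^{n/3}$ is the classical bound for the order of an abelian subgroup of $S_n$ \cite{bercov}. Kov\'acs and Praeger \cite{kovacs} showed that it also bounds the abelian quotients of subgroups of $S_n$. For soluble subgroups the corresponding bound is $24^{(n-1)/3}$ \cite{dixon}. Thus a large minimal degree restricts the order of a group about as much as commutativity does.

\subsection{Connections with coding theory}
Permutation groups were considered as error-correcting codes by Blake, Cohen and Deza \cite{bcd}, and later by Bailey \cite{bailey}; see also Cameron's survey \cite{cameron}. They play the part of linear codes among permutation codes, and $f(n,d)$ is the analogue of the largest size of a linear code of given length and distance. Theorems \ref{main} and \ref{stab} show that, once the distance exceeds $(9+\varepsilon)\log_3n$, no group has a higher rate than a ternary linear code of sublinear distance, and that essentially no other group achieves this rate.

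Several of our tools are old. The use of commutators of permutations whose supports barely overlap goes back at least to Bochert \cite{bochert}. Forney \cite{forney} used commutators to restrict codes over non-abelian groups, and the two chains of subgroups in the proof of Proposition \ref{nilbound} appear in the work of Forney and Trott \cite{ft} on group trellises. Block systems and diagonal subgroups of products of alternating groups are used in \cite{kps}, and part of Lemma \ref{striplem} adapts the usual proof of Scott's Lemma \cite[p.~328]{scott}.

\begin{remark}
We do not determine $\log f(n,d)$ asymptotically when $d$ is proportional to $n$. Even for ternary groups, that is the unsolved problem of the best asymptotic rate of a ternary linear code.
\end{remark}

\section{Definitions and Preliminaries}\label{secprelim}

All groups are finite, permutations act on the right, and $[g,h]=g^{-1}h^{-1}gh$. Constants implied by $O(\cdot)$ are absolute. Let $G\leq\Sym(\Omega)$ and $\Delta\subseteq\Omega$. We write $G_{(\Delta)}$ for the pointwise stabiliser of $\Delta$. If $\Delta$ is $G$-invariant, then $G_{(\Delta)}$ is normal in $G$, and $G^\Delta\cong G/G_{(\Delta)}$ denotes the group induced on $\Delta$. By fixing one point at a time, we see that
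\begin{equation}\label{fixing}
|G:G_{(\Delta)}|\leq k^{|\Delta|}\quad\text{if every $G$-orbit has length at most $k$.}
\end{equation}
The \emph{kernel} of a $G$-invariant partition of $\Omega$ is the normal subgroup consisting of the elements of $G$ that fix every part setwise.

\begin{lemma}\label{bochert}
Let $g,h\in\Sym(\Omega)$ and $\Theta=\supp(g)\cap\supp(h)$. Suppose that $\Theta^g$ and $\Theta^h$ are both disjoint from $\Theta$. Then $[g,h]$ is the product of the disjoint $3$-cycles $(x,x^h,x^g)$ for $x\in\Theta$.
\end{lemma}

\begin{proof}
For $x\in\Theta$, the points $x^g$ and $x^{g^{-1}}$ are fixed by $h$, and the points $x^h$ and $x^{h^{-1}}$ are fixed by $g$. Applying $g^{-1},h^{-1},g,h$ in turn, we find that $[g,h]$ maps $x$ to $x^h$, $x^h$ to $x^g$, and $x^g$ to $x$. If $y\in\supp(g)\setminus(\Theta\cup\Theta^g)$, then $h$ fixes $y$ and $y^{g^{-1}}$, so $[g,h]$ fixes $y$. Likewise $[g,h]$ fixes every point of $\supp(h)\setminus(\Theta\cup\Theta^h)$. All remaining points are fixed by both $g$ and $h$.
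\end{proof}

We need the following two bounds, neither of which depends on the classification of finite simple groups.

\begin{theorem}[Babai \cite{babai1,babai2}]\label{babai}
If $X$ is a primitive group of degree $e\geq 2$ that does not contain $A_e$, then $\log|X|=O(\sqrt e\,\log^2e)$.
\end{theorem}

\begin{theorem}[Dixon \cite{dixon}]\label{dixon}
A nilpotent permutation group of degree $r\geq 1$ has order at most $2^{r-1}$.
\end{theorem}

We also use two standard facts about $X\in\{A_e,S_e\}$, for which see \cite{dm}. If $e\geq5$, then $A_e$ is perfect and lies in every non-trivial normal subgroup of $X$. If $e\geq7$, then every automorphism of $X$ is induced by conjugation in $S_e$.

\section{Examples of Large Groups}\label{secex}

From now on we write $\ell=\lceil d/3\rceil$.

\begin{example}\label{altex}
Let $e=\lfloor n/\ell\rfloor\geq3$. Let $A_e$ act simultaneously on $\ell$ disjoint copies of $\{1,\ldots,e\}$, and fix the remaining $n-e\ell$ points. This group has minimal degree $3\ell\geq d$. If $d=O(\log n)$, then Stirling's formula gives
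\[\log|A_e|=(1+o(1))\frac{n\log n}{\ell}.\]
\end{example}

\begin{example}\label{ternex}
Let $m=\lfloor n/3\rfloor$ and let $t_1,\ldots,t_m$ be disjoint $3$-cycles in $S_n$. A linear code $C\leq\F_3^m$ gives the ternary group
\[G(C)=\{\,t_1^{c_1}\cdots t_m^{c_m}\,:\,(c_1,\ldots,c_m)\in C\,\},\]
whose minimal degree is three times the minimum distance of $C$. By the Gilbert--Varshamov bound \cite{ms}, we may choose $C$ with minimum distance at least $\ell$ and
\[|C|\geq 3^m\Big/\sum_{i<\ell}\binom mi2^i.\]
If $d=o(n)$, then the sum is $\exp(o(n))$, and so $|G(C)|=3^{n/3-o(n)}$. The same construction with transpositions and binary codes, which is the one used in \cite{kps}, gives $2$-groups of order $2^{n/2-o(n)}$. Hence both bounds in Theorem \ref{soluble} are sharp, up to a factor $\exp(o(n))$, when $d\to\infty$ and $d=o(n)$.
\end{example}

\begin{remark}
Theorem \ref{main} cannot be improved by assuming transitivity. If $n=e\ell$, we may adjoin to the group in Example \ref{altex} a cyclic group that permutes the $\ell$ copies regularly. If $n=3m$ with $m=3^a-1$, and $d=o(n/\log n)$, we may take $C$ in Example \ref{ternex} to be a BCH code of designed distance $\ell$, which has dimension at least $m-a(\ell-1)$, and adjoin the cyclic shifts. In both cases the new group is transitive, and the new elements have no fixed points.
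\end{remark}

\section{Groups with Short Orbits}\label{secshort}

Throughout this section $H\leq\Sym(\Sigma)$, and $\Sigma$ is partitioned into $H$-invariant sets $\Delta_1,\ldots,\Delta_m$, which we call \emph{parts}. The \emph{weight} of an element of $H$ is the number of parts on which it acts non-trivially. The \emph{minimum weight} of $H$ is the least weight of a non-identity element. For $S\subseteq\{1,\ldots,m\}$ we write
\[K_j=H_{(\Delta_j)},\qquad K_S=\bigcap_{j\in S}K_j,\]
with $K_\emptyset=H$. These are normal subgroups of $H$. A \emph{$\rho$-random} subset of a set contains each element independently with probability $\rho$.

\subsection{Finding a nilpotent subgroup}
For a chief factor $X/Y$ of $H$, let
\[\Lambda(X/Y)=\{\,j\,:\,[X,K_j]\leq Y\,\}\]
be the set of indices $j$ for which $K_j$ centralises $X/Y$.

\begin{lemma}\label{lambda}
If $H$ has minimum weight at least $\delta$, then $|\Lambda(X/Y)|\geq\delta$ for every chief factor $X/Y$ of $H$.
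\end{lemma}

\begin{proof}
Choose a normal subgroup $Z$ of $H$ that is minimal subject to $ZY=X$, and let $j\notin\Lambda(X/Y)$. Then $[Z,K_j]$ is a normal subgroup of $H$ contained in $Z\cap K_j$. It is not contained in $Y$, since otherwise $K_j$ would centralise $ZY/Y=X/Y$. As $X/Y$ is a chief factor, it follows that $[Z,K_j]Y=X$. The minimality of $Z$ now gives $Z=[Z,K_j]\leq K_j$. Thus the non-trivial group $Z$ acts trivially on every part whose index lies outside $\Lambda(X/Y)$, and the result follows.
\end{proof}

\begin{proposition}\label{nilp}
Suppose that every part has size at most $k$, and that $H$ has minimum weight at least $\delta$. Then, for each $\rho\in[0,1]$, there is a nilpotent normal subgroup $H_0$ of $H$ with
\[\log|H:H_0|\leq\big(\rho+k^2\exp(-\rho\delta)\big)\,|\Sigma|\log k.\]
\end{proposition}

\begin{proof}
For each $i$ choose a chief series of $H$ through $K_i$, and let $\mathcal C_i$ be the set of its factors above $K_i$. Since $|H:K_i|\leq k^k$, we have $|\mathcal C_i|\leq k^2$. Let $S$ be a $\rho$-random subset of $\{1,\ldots,m\}$. Let $S'$ consist of $S$ together with all $i$ such that $S\cap\Lambda(X/Y)=\emptyset$ for some $X/Y\in\mathcal C_i$. By Lemma \ref{lambda}, each $i$ lies in $S'$ with probability at most $\rho+k^2\exp(-\rho\delta)$. So we may fix $S$ such that
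\[\sum_{i\in S'}|\Delta_i|\leq\big(\rho+k^2\exp(-\rho\delta)\big)|\Sigma|.\]
By \eqref{fixing}, the index of $H_0=K_{S'}$ satisfies the stated bound.

If $i\in S'$ then $H_0^{\Delta_i}=1$. If $i\notin S'$, then each factor in $\mathcal C_i$ is centralised by $K_j$ for some $j\in S$, and hence by $H_0$. So $H_0^{\Delta_i}$ centralises every factor of a chief series of $H^{\Delta_i}$, and is therefore nilpotent. As $H_0$ embeds in the direct product of the groups $H_0^{\Delta_i}$, it is nilpotent.
\end{proof}

\subsection{The order of a nilpotent group}
A single nilpotent group of degree $r$ can have order $2^{r-1}$, which is much larger than $3^{r/3}$. The next lemma shows that the situation is better for a pair of commuting groups.

\begin{lemma}\label{pair}
Let $P$ and $Q$ be subgroups of a nilpotent permutation group on $\Delta$ with $[P,Q]=1$. Let $a$ be the number of points of $\Delta$ whose $P$-orbit does not have length $3$. Then
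\[|P|\,|Q|\leq 9^{(|\Delta|-a)/3}\,2^a.\]
\end{lemma}

\begin{proof}
Let $R=PQ$. Each of $P$ and $Q$ embeds in the product of the groups that it induces on the $R$-orbits, and the right hand side is multiplicative over these orbits. So we may assume that $R$ is transitive, of degree $r=|\Delta|$.

If $r=3$ then $R$ is cyclic of order $3$. Either $P=R$, $a=0$ and $|P||Q|\leq 9$, or $P=1$, $a=3$ and $|P||Q|=3$. The result holds in both cases.

Now let $r\neq3$. Since $9^{1/3}>2$, it suffices to prove that $|P||Q|\leq2^r$. Let $Z$ be the centre of $R$, and $z=|Z|$. As $P\cap Q\leq Z$, we have $|P||Q|\leq z|R|$. The group $Z$ is semiregular, with $v=r/z$ orbits. A regular abelian group is its own centraliser in the symmetric group, so the subgroup of $R$ fixing each $Z$-orbit has order at most $z^v$. By Theorem \ref{dixon}, the group induced by $R$ on the set of $Z$-orbits has order at most $2^{v-1}$. Hence
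\[|P||Q|\leq z^{v+1}2^{v-1}=(2z)^{v-1}z^2.\]
If $z\neq3$, then $2z\leq2^z$ and $z^2\leq2^z$, so this is at most $2^{zv}=2^r$. If $z=3$, then $v\geq2$, and $9\cdot6^{v-1}\leq8^v=2^r$.
\end{proof}

\begin{proposition}\label{nilbound}
Let $H$ be nilpotent with minimum weight at least $2$, and write $|H|=3^{|\Sigma|/3}\exp(-\beta)$. Then the following hold.
\begin{itemize}
\item[(i)] $\beta\geq0$, that is, $|H|\leq3^{|\Sigma|/3}$.
\item[(ii)] If $|H|$ is coprime to $3$, then $|H|\leq2^{|\Sigma|/2}$.
\item[(iii)] For each $\gamma\in(0,1]$, $H$ has a ternary subgroup of index at most $2^{\gamma|\Sigma|+51\beta/\gamma}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P_i$ and $Q_i$ be the groups induced on $\Delta_i$ by $K_{\{1,\ldots,i-1\}}$ and $K_{\{i+1,\ldots,m\}}$ respectively. Fixing the parts one at a time, first in increasing and then in decreasing order, gives
\[|H|=\prod_{i=1}^m|P_i|=\prod_{i=1}^m|Q_i|.\]
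The commutator of $K_{\{1,\ldots,i-1\}}$ and $K_{\{i+1,\ldots,m\}}$ lies in their intersection, which is trivial because its elements have weight at most $1$. Thus $[P_i,Q_i]=1$. Let $a_i$ be the number of points of $\Delta_i$ whose $P_i$-orbit does not have length $3$, and let $a=\sum_ia_i$. By Lemma \ref{pair},
\begin{equation}\label{square}
|H|^2\leq9^{(|\Sigma|-a)/3}\,2^a=9^{|\Sigma|/3}(8/9)^{a/3}.
\end{equation}
This proves (i). If $|H|$ is coprime to $3$ then $a=|\Sigma|$, which proves (ii).

By \eqref{square} we also have $a\leq6\beta/\log(9/8)\leq51\beta$, and this is true however the parts are ordered. For $\rho\in[0,1]$ let $S$ be a $\rho$-random subset of $\{1,\ldots,m\}$. Let $\alpha(\rho)$ be the sum over $i$ of the expected number of points of $\Delta_i$ whose orbit under $K_{S\setminus\{i\}}$ does not have length $3$. Give the parts independent uniformly distributed labels in $[0,1]$, and order them by their labels. Given that $\Delta_i$ has label $\rho$, the parts that precede it form a $\rho$-random subset of the other parts. So the expected value of $a$ is $\int_0^1\alpha(\rho)\,d\rho$, and hence $\alpha(\rho)\leq51\beta/\gamma$ for some $\rho\leq\gamma$.

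For this $\rho$, let $\Phi$ be the union of the parts $\Delta_j$ with $j\in S$. Let $\Psi$ be the set of points outside $\Phi$ whose $K_S$-orbit does not have length $3$. The expected value of $|\Phi|+|\Psi|$ is at most $\rho|\Sigma|+\alpha(\rho)$, so we may fix $S$ with $|\Phi|+|\Psi|\leq\gamma|\Sigma|+51\beta/\gamma$. Now $\Phi$ is $H$-invariant and $\Psi$ is $K_S$-invariant. Two applications of Theorem \ref{dixon} show that $V=H_{(\Phi\cup\Psi)}$ has index at most $2^{|\Phi|+|\Psi|}$ in $H$. Outside $\Phi\cup\Psi$ every $K_S$-orbit has length $3$, and the nilpotent group $K_S$ induces a cyclic group of order $3$ on it. Therefore $V$ is ternary.
\end{proof}

\section{The Structure of the Alternating Sections}\label{secalt}

In this section and the next, $G\leq\Sym(\Omega)$ has degree $n\geq16$ and minimal degree at least $d$, where $2\leq d\leq n$. Our aim here is to find a normal subgroup of $G$ with short orbits, and to account for its index by means of the following configurations.

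\begin{definition}\label{stripdef}
A \emph{strip} of \emph{length} $e\geq3$ and \emph{width} $w\geq1$ is a family of $e$ pairwise disjoint subsets of $\Omega$ of size $w$, called \emph{cells}, with the following property. For any three cells, $G$ contains an element of order $3$ that permutes these cells cyclically and fixes every point outside them. Two strips are \emph{disjoint} if no point lies in a cell of each.
\end{definition}

The elements in this definition move $3w$ points. Hence
\begin{equation}\label{width}
\text{every strip has width at least $\ell$.}
\end{equation}

\subsection{Blocks and their children}
For each $G$-orbit we fix a maximal chain of $G$-invariant partitions of that orbit, from the partition with one part down to the partition into points. The parts of these partitions are called \emph{blocks}. A block $B$ with $|B|>1$ is the union of $e(B)\geq2$ blocks of the next partition in its chain. We call these its \emph{children}, and denote their common size by $b(B)$. As the chain is maximal, the setwise stabiliser of $B$ in $G$ induces a primitive group $\Pi_B$ on the children of $B$.

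Let $\cP$ be a $G$-invariant partition of $\Omega$ into blocks, and let $N$ be its kernel. For $B\in\cP$ with $|B|>1$, let $\theta_B$ be the action of $N$ on the children of $B$. Then $\theta_B(N)$ is a normal subgroup of $\Pi_B$. We say that $B$ is \emph{alternating} (with respect to $\cP$) if
\[b(B)^2<e(B)\quad\text{and}\quad A_{e(B)}\leq\theta_B(N).\]
Since $N$ is normal in $G$, this property is $G$-invariant. The first condition is equivalent to $e(B)>|B|^{2/3}$.

\begin{lemma}\label{cheap}
If $B\in\cP$ is not alternating and $|B|\geq16$, then $\log|\theta_B(N)|=O(|B|^{7/10})$.
\end{lemma}

\begin{proof}
Let $e=e(B)$. If $e\leq|B|^{2/3}$, then $\log|\theta_B(N)|\leq e\log e=O(|B|^{7/10})$. So suppose that $e>|B|^{2/3}$, in which case $e\geq7$. If $\Pi_B$ does not contain $A_e$, then the result follows from Theorem \ref{babai}. If it does, then its normal subgroup $\theta_B(N)$ does not contain $A_e$, and so is trivial.
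\end{proof}

\begin{lemma}\label{striplem}
Let $\mu$ be the largest size of a part of $\cP$. Suppose that $\mu>64$, and that every part of size at least $\mu^{2/3}$ is alternating. Let $e$ be the largest value of $e(B)$ among these parts, and let $\cB$ be the set of those that attain it. Call $B,B'\in\cB$ \emph{linked} if $\ker\theta_B=\ker\theta_{B'}$. Then each class of linked parts is the union of the cells of a strip of length $e$, where each cell consists of one child of every part in the class.
\end{lemma}

\begin{proof}
A part of size $\mu$ is alternating, so $e>\mu^{2/3}>16$. By Bertrand's postulate there is a prime $p$ with $e/4<p\leq e/2$. Note that $p$ is odd and $p>\sqrt e$. Let $\mathcal L$ be a class of linked parts, fix $B\in\mathcal L$, and put $\theta=\theta_B$.

We claim that $A_e\leq\theta(N_{(B')})$ for every $B'\in\cP\setminus\mathcal L$. Suppose not. Since $\theta(N_{(B')})$ is normal in $\theta(N)$, it is trivial, and so $\theta$ factors through $N^{B'}$. Comparing orders gives $|B'|\geq e>\mu^{2/3}$. Hence $B'$ is alternating, $e(B')\leq e$, and $b(B')<\sqrt e<p$. Now $\ker\theta_{B'}$ fixes every child of $B'$, so the group that it induces on $B'$ has order coprime to $p$. Thus $\theta(\ker\theta_{B'})$ is a normal subgroup of $\theta(N)$ of order coprime to $p$, and is therefore trivial. It follows that $\theta(N)$ is a quotient of $\theta_{B'}(N)$, which is an alternating or symmetric group of degree at most $e$. This forces $e(B')=e$ and $\ker\theta_{B'}=\ker\theta$. So $B'\in\mathcal L$, a contradiction, and the claim holds.

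If $X$ and $Y$ are normal subgroups of $N$ whose images under $\theta$ contain $A_e$, then so does the image of $[X,Y]\leq X\cap Y$. Therefore the group
\[M=\bigcap_{B'\in\cP\setminus\mathcal L}N_{(B')}\]
satisfies $A_e\leq\theta(M)$, where $M=N$ if $\mathcal L=\cP$.

The actions $\theta_{B'}$ with $B'\in\mathcal L$ have the same kernel, and $e\geq7$. So the children of each part in $\mathcal L$ can be numbered $1,\ldots,e$ in such a way that all these actions coincide. Let $\Theta_i$ be the union of the children numbered $i$. The sets $\Theta_1,\ldots,\Theta_e$ are disjoint, have equal size, and are permuted by $N$ according to $\theta$.

As $2p-1\leq e$, there are two $p$-cycles in $A_e$ whose supports meet in exactly one point, say $i$. Choose preimages $g,h\in M$ of these cycles whose orders are powers of $p$. Each child of a part in $\mathcal L$ has fewer than $p$ points, so $g$ acts trivially on every such child that it fixes setwise. Thus $\supp(g)$ is the union of the $p$ sets $\Theta_j$ that $g$ moves, and the same is true of $h$. In particular $\supp(g)\cap\supp(h)=\Theta_i$. By Lemma \ref{bochert}, $[g,h]$ has order $3$, permutes $\Theta_i,\Theta_i^h,\Theta_i^g$ cyclically, and fixes all other points. Since $A_e$ is $3$-transitive, conjugating by $N$ gives such an element for any three of the sets $\Theta_j$.
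\end{proof}

\subsection{A normal subgroup with short orbits}

\begin{proposition}\label{descent}
Let $k\geq64$ and $W\geq2$ be real numbers. There exist a $G$-invariant partition $\cP$ of $\Omega$ with kernel $N$, and a family of $r\geq0$ pairwise disjoint strips of lengths $e_1,\ldots,e_r>W$, such that
\begin{itemize}
\item[(i)] every part of $\cP$ has size at most $k$, and every cell of these strips is a union of parts;
\item[(ii)] with $s=\sum_{j=1}^r(e_j-1)$, we have $s\ell\leq n$ and
\[\log|G:N|\leq s\log n+O\left(n\Big(k^{-1/5}+\frac{\log n}{W}+\frac{\log W}{d}\Big)\right).\]
\end{itemize}
If $G$ has no composition factor $A_e$ with $e>16$, then we may take $r=0$ and $\log|G:N|=O(nk^{-1/5})$.
\end{proposition}

\begin{proof}
We start with the partition into $G$-orbits, whose kernel is $G$, and refine it in steps. Let $\cP$ be the current partition, $N$ its kernel, and $\mu$ the largest size of a part. If $\mu\leq k$ we stop. Otherwise we carry out one of the following steps.
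\begin{itemize}
\item[(a)] If some part $B$ with $|B|\geq\mu^{2/3}$ is not alternating, then replace every $G$-image of $B$ by its children.
\item[(b)] If there is no such part, then Lemma \ref{striplem} applies. Record the strips that it provides, and replace every part in $\cB$ by its children.
\end{itemize}
In either case the new partition is $G$-invariant and strictly finer, so the process terminates. The new kernel is the intersection of the groups $\ker\theta_B$ over the parts $B$ that were replaced. Every cell of a recorded strip is a union of parts of all later partitions.

We bound the total increase in $\log|G:N|$ by sharing most of it among the points of $\Omega$. The replaced blocks that contain a given point form a chain, in which each block lies in a child of the previous one.

By Lemma \ref{cheap}, a block $B$ replaced in a step (a) contributes $O(|B|^{7/10})$, that is, $O(|B|^{-3/10})$ for each of its points. These blocks have size greater than $k^{2/3}$, and along a chain their sizes at least halve. Summing a geometric series, we find that the steps (a) contribute $O(nk^{-1/5})$ in total. A step (b) can occur only if $G$ has a composition factor $A_e$ with $e>16$, so this proves the last assertion.

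In a step (b), linked parts give the same kernel. So a recorded strip of length $e$ and width $w$ contributes at most $\log e!\leq(e-1)\log e$, which is less than $(\log e)/w$ for each of its $ew$ points. We divide the recorded strips into three kinds.

First consider those with $w>W$. The product of the numbers $e(B)$ along a chain is at most $n$. So these strips contribute at most $(\log n)/W$ for each point.

Next consider those with $w\leq W$ and $e\leq W$. The alternating blocks that make up such a strip have size less than $e^{3/2}\leq W^{3/2}$. So the product of the lengths of the strips of this kind through a given point is at most $W^{3/2}$. By \eqref{width}, they contribute at most $\frac32(\log W)/\ell=O((\log W)/d)$ for each point.

The remaining strips satisfy $w\leq W<e$, and we take these as our family. They contribute at most $s\log n$. Distinct strips recorded in the same step are disjoint. If two strips of the family from different steps had a point in common, then a block of the later strip would lie inside a cell of the earlier one. This is impossible, as the block has more than $W$ children and the cell has at most $W$ points. So the strips of the family are pairwise disjoint, and \eqref{width} gives $s\ell\leq n$.
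\end{proof}

\section{Puncturing along the Strips}\label{secpunct}

We now delete almost $\ell$ points from the cells of the strips. The elements of order $3$ in Definition \ref{stripdef} ensure that a subgroup of small index in $N$ still has large minimal degree on the points that remain.

\begin{proposition}\label{reduce}
Let $\eta=d^{-1/10}+(\log\log n)/d$. There exist an integer $s$ with $0\leq s\ell\leq n$, a nilpotent subgroup $H\leq G$, and an $H$-invariant set $\Sigma\subseteq\Omega$, such that
\begin{itemize}
\item[(i)] $H$ acts faithfully on $\Sigma$, with minimum weight at least $2$ for some partition of $\Sigma$ into $H$-invariant parts;
\item[(ii)] $|\Sigma|\leq n-s\ell+O(n\eta)$;
\item[(iii)] $\log|G:H|\leq s\log n+O(n\eta)$.
\end{itemize}
If $G$ has no composition factor $A_e$ with $e>16$, then the same holds with $s=0$ and $\eta=d^{-1/10}$.
\end{proposition}

\begin{proof}
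Apply Proposition \ref{descent} with $k=\max\{64,d^{1/2}\}$ and $W=d\log n$. We obtain $\cP$, $N$, a family of strips and an integer $s$ with
\begin{equation}\label{indexN}
\log|G:N|\leq s\log n+O(n\eta).
\end{equation}
Under the extra hypothesis on $G$, this holds with $s=0$ and $\eta=d^{-1/10}$. All further error terms will be $O(nd^{-1/10})$, so both versions are proved together.

Let $d_0$ be a large absolute constant. If $d<d_0$, then $\log|N|\leq n\log k=O(nd^{-1/10})$ by \eqref{fixing}, and we take $H=1$ and $\Sigma=\emptyset$. So assume that $d\geq d_0$. Then $k=d^{1/2}$. Put
\[d'=d^{3/4},\qquad u=(d-2d')/3>0.\]

We first define the set of points to be deleted. Let $\Theta_1,\ldots,\Theta_e$ be the cells of one of the strips in the family. Since $|\Theta_1|\geq\ell>u$, there is a union $D_1\subseteq\Theta_1$ of parts of $\cP$ with $u-k<|D_1|\leq u$. For $1\leq j\leq(e-1)/2$, choose $t_j\in G$ of order $3$ with support $\Theta_{2j-1}\cup\Theta_{2j}\cup\Theta_{2j+1}$ that maps $\Theta_{2j-1}$ to $\Theta_{2j}$ and $\Theta_{2j}$ to $\Theta_{2j+1}$. Define recursively
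\[D_{2j}=D_{2j-1}^{\,t_j},\qquad D_{2j+1}=D_{2j}^{\,t_j}.\]
This gives subsets $D_i\subseteq\Theta_i$ for at least $e-1$ values of $i$. Each is a union of parts, because $\cP$ is $G$-invariant. As $t_j^3=1$, the set $D_{2j-1}\cup D_{2j}\cup D_{2j+1}$ is $t_j$-invariant.

Do this for every strip in the family, let $D$ be the union of all the sets obtained, and let $\Sigma=\Omega\setminus D$. Then $\Sigma$ is a union of parts of $\cP$. The strips are disjoint, $\ell-(u-k)=O(d^{3/4})$ and $s\leq3n/d$, so
\[|\Sigma|\leq n-s(u-k)\leq n-s\ell+O(nd^{-1/4}).\]
This proves (ii).

Let $N_1$ be the subgroup of $N$ that fixes pointwise the first cell of every strip in the family. These strips have length greater than $W$, so their first cells contain at most $n/W$ points in all. By \eqref{fixing},
\begin{equation}\label{indexN1}
\log|N:N_1|\leq\frac{n\log k}{W}=O(nd^{-1/10}).
\end{equation}

We claim that every non-identity element of $N_1$ moves at least $d'$ points of $\Sigma$. Let $g\in N_1$ and $T=\supp(g)\cap\Sigma$, and suppose that $|T|<d'$. Let $t=t_j$ be one of the elements chosen above, and let $\Theta=\supp(t)$. As $g$ fixes every cell setwise, both $g$ and $t$ leave $\Theta$ invariant, and $[g,t]$ fixes every point outside $\Theta$. Also $[g,t]=g^{-1}\cdot t^{-1}gt$ has its support in $\supp(g)\cup\supp(g)^t$. The set $D\cap\Theta$ is $t$-invariant and has size at most $3u$, so
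\[\supp([g,t])\subseteq(D\cap\Theta)\cup T\cup T^t.\]
This set has fewer than $3u+2d'=d$ points, and therefore $[g,t]=1$. Thus $\supp(g)$ is invariant under every $t_j$. It is disjoint from the first cell $\Theta_1$ of the strip, and so, by induction on $j$, it is disjoint from the support of every $t_j$. This holds for each strip, whence $\supp(g)\cap D=\emptyset$. Now $|\supp(g)|=|T|<d$, so $g=1$, proving the claim.

By the claim, $N_1$ acts faithfully on $\Sigma$. Its minimum weight with respect to the parts of $\cP$ in $\Sigma$ is at least $d'/k=d^{1/4}\geq2$. Apply Proposition \ref{nilp} with $\delta=d^{1/4}$ and $\rho=2d^{-1/4}\log d$, noting that $\rho\leq1$ as $d_0$ is large. We obtain a nilpotent subgroup $H\leq N_1$ with
\[\log|N_1:H|\leq\big(2d^{-1/4}\log d+d^{-1}\big)\,n\log k=O(nd^{-1/10}).\]
This subgroup satisfies (i), and (iii) follows from \eqref{indexN} and \eqref{indexN1}.
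\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{stab} and \ref{soluble}}\label{secproofs}

By adjusting the constants we may assume that $n\geq16$, and we may ignore the trivial group. Let $G\leq S_n$ have minimal degree at least $d$, where $2\leq d\leq n$, and let $s$, $H$, $\Sigma$ and $\eta$ be as in Proposition \ref{reduce}. Proposition \ref{nilbound}(i) gives $|H|\leq3^{|\Sigma|/3}$, and so
\begin{equation}\label{master}
\log|G|\leq s\ell\cdot\frac{\log n}{\ell}+(n-s\ell)\cdot\frac{\log3}{3}+O(n\eta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Since $0\leq s\ell\leq n$, it follows from \eqref{master} that $\log|G|\leq F(n,d)+O(n\eta)$. If $d\geq\log n$, then $\eta=O((\log n)^{-1/10})$ and $n=O(F(n,d))$. If $d<\log n$, then $F(n,d)\geq(n\log n)/d$ gives
\[\frac{n\eta}{F(n,d)}\leq\frac{d^{9/10}+\log\log n}{\log n}=O\big((\log n)^{-1/10}\big).\]
This proves the upper bound. Now let $d=o(n)$. Whenever the first term in $F(n,d)$ is the larger, we have $d=O(\log n)$, and Example \ref{altex} gives the lower bound. Otherwise Example \ref{ternex} does so.
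\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Take $d=\lceil(9+\varepsilon)\log_3n\rceil$. Then $\eta=o(1)$ and
\[\frac{\log n}{\ell}\leq\frac{9}{9+\varepsilon}\cdot\frac{\log3}{3}.\]
As $|G|\geq3^{n/3-o(n)}$, we deduce from \eqref{master} that $s\ell=o(n)$, and hence that $s\log n=o(n)$. By Proposition \ref{reduce}(iii), $|G:H|=\exp(o(n))$. Therefore
\[3^{n/3-o(n)}\leq|H|\leq3^{|\Sigma|/3}.\]
So $|\Omega\setminus\Sigma|=o(n)$, and the number $\beta$ in Proposition \ref{nilbound} is $o(n)$. Choose $\gamma=o(1)$ with $\beta/\gamma=o(n)$. By Proposition \ref{nilbound}(iii), $H$ has a subgroup $V$ of index $\exp(o(n))$ such that $V^\Sigma$ is ternary. The subgroup $V_{(\Omega\setminus\Sigma)}$ is ternary on $\Omega$, and by Theorem \ref{dixon} its index in $V$ is at most $2^{|\Omega\setminus\Sigma|}=\exp(o(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soluble}]
By the last assertion of Proposition \ref{reduce}, we may assume that $\log|G:H|=O(nd^{-1/10})$. The two bounds now follow from parts (i) and (ii) of Proposition \ref{nilbound}.
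\end{proof}

\section{Another Example}\label{secanother}

In view of Theorem \ref{stab}, one might expect that a group of order coprime to $3$ which attains the bound $2^{n/2}$ of Theorem \ref{soluble} must be close to a binary linear code. We show that this is false. The same groups show that the nilpotent subgroup in Proposition \ref{reduce} cannot in general be chosen abelian.

\begin{example}
Let $j\geq2$, $a=2j^3$ and $r=j^3-j$. Let $\RM(r)$ be the Reed--Muller code of all functions $\F_2^a\to\F_2$ of degree at most $r$. Thus $\RM(r)$ has dimension $\sum_{i\leq r}\binom ai$ and minimum distance $2^{a-r}$ \cite[Ch.~13]{ms}, and the product of two functions in $\RM(r)$ lies in $\RM(2r)$. We write the dihedral group $D_8$ of order $8$ as $\F_2^3$ with multiplication
\[(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+uv').\]
Take one copy of $D_8$, acting faithfully on four points, for each $x\in\F_2^a$. Then
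\[G=\{\,(u(x),v(x),w(x))_{x\in\F_2^a}\,:\,u,v\in\RM(r),\ w\in\RM(2r)\,\}\]
is a subgroup of their direct product, and has degree $n=2^{a+2}$.

Let $j\to\infty$. A non-identity element of $G$ is non-trivial in at least $2^{a-2r}=4^j$ of the copies, so the minimal degree of $G$ grows faster than $\log n$. Since $a/2-r=o(\sqrt a)$ and $2r\geq3a/4$, we have $\dim\RM(r)=(\frac12-o(1))2^a$ and $\dim\RM(2r)=(1-o(1))2^a$. Hence
\[|G|=2^{n/2-o(n)}.\]

Now let $A$ be an abelian subgroup of $G$, and let $\bar A$ be its image in $\RM(r)^2$ under $(u,v,w)\mapsto(u,v)$. The projection of $A$ to each copy of $D_8$ is a proper subgroup. So for each $x$, one of the forms $u(x)$, $v(x)$, $u(x)+v(x)$ vanishes on $\bar A$. Choosing one such form for each $x$ partitions $\F_2^a$ into three sets. The restriction of $\RM(r)$ to one of these sets has dimension at least $\frac13\dim\RM(r)$. The corresponding form maps $\RM(r)^2$ onto this restriction, and has $\bar A$ in its kernel. Therefore
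\[|G:A|\geq|\RM(r)^2:\bar A|\geq2^{\frac13\dim\RM(r)}=2^{n/24-o(n)}.\]
\end{example}

\end{document}
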